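\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\I}{\mathbb I}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\z}{\mathfrak z}
\newcommand{\Dv}{\mathcal D_{\rm vis}}
\newcommand{\Dd}{\mathcal D_{\rm drag}}
\newcommand{\Db}{\mathcal D_{\rm BD}}
\newcommand{\Dr}{\mathcal D_{\rm rot}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\av}[1]{\langle #1\rangle}

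\title[Short proofs for a kinetic--fluid system]{Short proofs of relaxation and existence for a compressible kinetic--fluid system with locally averaged Brinkman force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi and Shvydkoy proved two theorems on a Vlasov or Vlasov--Fokker--Planck equation coupled, through a locally averaged Brinkman force, to the compressible Navier--Stokes equations with density-dependent viscosities. The first gives exponential relaxation under bounds on the fluid density. The second gives existence and relaxation of Bresch--Desjardins entropy weak solutions in dimensions one and two. We give short proofs of both. Their hypocoercivity analysis is replaced by one observation: for an explicit function $\ell(t)$, the law of $x+\ell(t)v$ solves a heat equation whose source is controlled by the dissipation. Weak solutions come from a single Galerkin limit with no artificial terms. As a by-product, the first theorem holds without its Muckenhoupt hypothesis, and relaxation in the second holds without the weighted $L^2$ assumption on the particle distribution.
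\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A thin spray can be modelled by a kinetic equation for the droplets and fluid equations for the surrounding gas, coupled by drag. Drag and viscosity dissipate energy, so the mixture should come to rest in a suitable moving frame. Choi and Shvydkoy \cite{CS} proved that this happens exponentially fast in a compressible model with degenerate viscosities, and they constructed weak solutions to which their result applies. This paper reproves their theorems by shorter arguments.

\subsection{The kinetic--fluid model}

Let $\T^d=\R^d/\mathbb Z^d$. Fix a smooth, even, strictly positive function $\theta_\e$ on $\T^d$ of integral one, and write $g_\e=\theta_\e*g$. Given $\sigma\ge0$, $\alpha>0$ and $\gamma>1$, the particle distribution $f(t,x,v)\geq0$ and the fluid density and velocity $(\rho,u)(t,x)$ solve
\begin{equation}\label{sys}
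\begin{aligned}
&\pa_tf+v\cdot\nabla_xf=\nabla_v\cdot(aJ),\\
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\rho^\gamma=\nabla\cdot\bS+\rho F_\e,
\end{aligned}
\end{equation}
where
\[
a=\rho_\e,\qquad U=\frac{(\rho u)_\e}{\rho_\e},\qquad J=\sigma\nabla_vf+(v-U)f,\qquad F=\int (v-U)f\,dv=\int J\,dv,
\]
\[
\bS=2\rho^\alpha Du+2(\alpha-1)\rho^\alpha(\nabla\cdot u)\I .
\]
Here $Du$ and $Au$ denote the symmetric and antisymmetric parts of $\nabla u=(\pa_ju_i)_{ij}$. Unlabelled single integrals are over $\T^d$, double integrals are over $\T^d\times\R^d$, and $\|\cdot\|_q$ is the $L^q$ norm. Both $f$ and $\rho$ have mass one, so
\[
0<\min\theta_\e\le a\le\max\theta_\e .
\]
We set $\rho_f=\int f\,dv$, $\bar v=\iint vf$ and $\bar m=\int\rho u$.

For $\sigma>0$, let $\mu_c(v)=(2\pi\sigma)^{-d/2}e^{-|v-c|^2/2\sigma}$ and $\mu=\mu_0$. The free energy is $\cE=H+E\ge0$, where
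\[
H=\begin{cases}\sigma\iint f\log(f/\mu),&\sigma>0,\\ \frac12\iint|v|^2f,&\sigma=0,\end{cases}
\qquad E=\int\Big(\frac12\rho|u|^2+\pi(\rho)\Big),\qquad \pi(\rho)=\frac{\rho^\gamma-\gamma\rho+\gamma-1}{\gamma-1}.
\]
The dissipation is $\cD=\Dd+\Dv$, where
\[
\Dd=\iint a\frac{|J|^2}{f},\qquad \Dv=\int\bS:\nabla u .
\]
When $\sigma=0$ we allow $f$ to be a measure, and $|J|^2/f$ means $|v-U|^2f$.

\subsection{Main results}

\subsubsection{Conditional exponential relaxation}

\begin{theorem}\label{thm1}
Let $d\ge1$ and $1-\frac1d\le\alpha\le\gamma-1$. Let $r\in(1,2)$, and put $r^\star=\frac{dr}{d-r}$ if $d\ge2$ and $r^\star=\infty$ if $d=1$. Let $p,\beta>0$ satisfy
\begin{equation}\label{exps}
\frac2p+\frac2{r^\star}\le1,\qquad \beta\ge\frac{\alpha r}{2-r}.
\end{equation}
Let $(f,\rho,u)$ be a sufficiently regular solution of \eqref{sys} on $[0,\infty)$ with $\cE(0)<\infty$ and
\begin{equation}\label{mom}
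\sup_{t\ge0}\int\big(\rho^p+\rho^{-\beta}\big)\le M .
\end{equation}
Then there are $C,\lambda>0$ such that
\begin{equation}\label{decay}
\mathcal K+\int\rho|u-\bar m|^2+\|\rho-1\|_1^2+|\bar v-\bar m|^2\le Ce^{-\lambda t},
\end{equation}
where $\mathcal K=\iint|v-\bar v|^2f$ if $\sigma=0$, and $\mathcal K=\iint|f-\mu_{\bar v}|$ if $\sigma>0$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{CS} with two hypotheses removed: the uniform Muckenhoupt $\mathcal A_2$ bound on $\rho^\alpha$, and the restriction $2p'\le d\gamma/(d-\gamma)$ for $\gamma<d$.
\end{remark}

\subsubsection{BD entropy weak solutions and relaxation}
The second result concerns the cases
\begin{equation}\label{cases}
\gamma=\alpha+1\quad\text{and either}\quad d=1,\ 0<\alpha\le\tfrac12,\quad\text{or}\quad d=2,\ \alpha=\tfrac12 .
\end{equation}
Let $\phi'(\rho)=2\alpha\rho^{\alpha-2}$. We read $\sqrt\rho\,\nabla\phi(\rho)$ as $\nabla\z(\rho)$, where $\z(\rho)=\log\rho$ if $\alpha=\frac12$ and $\z(\rho)=\frac{2\alpha}{\alpha-1/2}\rho^{\alpha-1/2}$ otherwise. The Bresch--Desjardins (BD) functionals are
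\[
E_{\rm BD}=\int\Big(\frac12\big|\sqrt\rho\,u+\nabla\z(\rho)\big|^2+\pi(\rho)\Big),\qquad \cE_\eta=\cE+\eta(H+E_{\rm BD}),
\]
\[
\Db=\int\nabla\rho^\gamma\cdot\nabla\phi(\rho)=\frac{2\gamma}\alpha\|\nabla\rho^\alpha\|_2^2,\qquad \Dr=2\int\rho^\alpha|Au|^2 .
\]
Let $\mathcal Y$ be the set of probability measures on $\T^d\times\R^d$ with $H<\infty$. These are the measures with finite second moment if $\sigma=0$, and the densities in $L^1((1+|v|^2)\,dx\,dv)\cap L\log L$ if $\sigma>0$.

\begin{definition}[\cite{CS}]\label{def}
A triple $(f,\rho,u)$ is a global finite-energy BD entropy weak solution if the following hold.
\begin{enumerate}
\item[(i)] On bounded time intervals, $f$ is bounded in $\mathcal Y$, $\rho\in L^\infty_tL^\gamma_x$, the fields $\sqrt\rho\,u$ and $\nabla\z(\rho)$ lie in $L^\infty_tL^2_x$, and $\nabla\rho^\alpha$ and $\rho^{\alpha/2}\nabla u$ lie in $L^2_{t,x}$.
\item[(ii)] The equations \eqref{sys}, with data $(f_0,\rho_0,\rho_0u_0)$, hold against smooth test functions compactly supported in $t\in[0,\infty)$ and in $v$.
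\item[(iii)] For almost every $s\ge0$ and every $t\ge s$,
\begin{equation}\label{EI}
\cE(t)+\int_s^t\cD\le\cE(s).
\end{equation}
\item[(iv)] For some $\eta>0$ and almost every $t\geq0$,
\begin{equation}\label{BD}
\cE_\eta(t)+\int_0^t\Big(\Dv+\frac12\Dd+\frac\eta2\Db+\eta\Dr\Big)\le\cE_\eta(0).
\end{equation}
\end{enumerate}
\end{definition}

We always use the representatives of $f$, $\rho$ and $\rho u$ that are weakly continuous in time. Recall that $[\varpi]_{\mathcal A_2}=\sup_Q\fint_Q\varpi\fint_Q\varpi^{-1}$, the supremum being over cubes. We also put
\[
\|g\|_{H^m_q}^2=\sum_{2|k|+|l|\le2m}\iint(1+|v|^2)^{(q-2|k|-|l|)/2}|\pa_x^k\pa_v^lg|^2,\qquad L^2_q=H^0_q .
\]

\begin{theorem}\label{thm2}
Assume \eqref{cases} and let $\sigma\ge0$. Let $f_0\in\mathcal Y$, let $\rho_0\in L^\gamma$ be positive almost everywhere and of mass one, and let $\sqrt{\rho_0}\,u_0,\ \nabla\z(\rho_0)\in L^2$.
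\begin{enumerate}
\item[(a)] There is a global finite-energy BD entropy weak solution.
\item[(b)] For every such solution, $[\rho^\alpha]_{\mathcal A_2}$ and $\int\rho^k$, for each $k\in\R$, are bounded uniformly in time, and \eqref{decay} holds.
\item[(c)] If $\sigma>0$ and $f_0\in L^2_q$ with $q\ge d+4$, then $f\in C([t_0,T];H^m_q)$ and $\pa_tf\in C([t_0,T];H^{m-1}_{q-3})$ for all $m\ge1$ and $0<t_0<T$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.2]{CS}, except that (b) is proved there for $\sigma>0$ only under the extra hypothesis of (c). Part (c) is an application of a linear smoothing theorem of Shvydkoy \cite{Shv}, which we quote, as \cite{CS} does. We do not simplify that theorem, and nothing else in this paper depends on it.
\end{remark}

\subsection{Related works}

The closest work is \cite{CS}. From it we keep the velocity estimate of Lemma \ref{coer}, the compensating functional of Lemma \ref{comp}, and the use of Trudinger's inequality in Lemma \ref{dens}; all are proved again here. Compensating functionals of this kind were used for the compressible Navier--Stokes equations by Fang, Zi and Zhang \cite{FZZ}, and without an upper bound on the density by Peng and Shi \cite{PS}.

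For $\sigma>0$, the proof in \cite{CS} follows Villani's method \cite{Vil}, which differentiates Fisher informations and so requires smoothness. Two recent approaches avoid the spatial Fisher information. Carrillo, Koo and Song \cite{CKS} use an elliptic corrector under pointwise bounds on macroscopic quantities. Li and Lu \cite{LL1,LL2} prove space-time logarithmic Sobolev inequalities for confined kinetic equations with a control term, using a corrector built from the Brenier map. Our Lemma \ref{hypo} is an estimate of the latter type. Its proof uses the flat torus and needs neither a corrector nor optimal transport. The variable $x+\ell v$ is classical for Langevin dynamics, and with constant $\ell$ it is the coarse-graining map used for overdamped limits in \cite{DLPS,CT}.

The BD entropy is due to Bresch and Desjardins \cite{BD}. Discretizing the velocity $u+\kappa\nabla\phi(\rho)$ is an idea of Bresch, Desjardins and Zatorska \cite{BDZ}, also used in \cite{BVY,CS}. Our proof of the energy inequality is a commutator argument in the manner of Constantin, E and Titi \cite{CET}, with density-weighted averages as in \cite{DE}. Energy equality for degenerate viscosities was studied under density bounds by Yu \cite{Yu}.

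\subsection{Difficulties and strategy of the proof}

\subsubsection{Relaxation}
The dissipation controls the whole free energy except for the spatial fluctuations of $\rho$ and $\rho_f$. The first is recovered from the compensating functional. Its viscous term, which led to the $\mathcal A_2$ hypothesis in \cite{CS}, can be bounded by H\"older's inequality in $L^{\gamma+1}$.

For the second, we regard the kinetic equation as the constant-coefficient Fokker--Planck equation plus a flux controlled by $\cD$. We then follow the law of $x+(1-e^{t-T})v$. It solves a forced heat equation and equals $\rho_f$ at time $T$, so the entropy estimate for the heat equation bounds $\int\rho_f\log\rho_f$. This replaces the three Fisher information inequalities of \cite{CS}, and it applies directly to weak solutions.

\subsubsection{Existence}
The construction in \cite{CS} adds an artificial pressure, a capillarity term, a damping term and two regularizations of the viscosity, and removes them in three limits. We only project the momentum equation. The projected system satisfies \eqref{BD}, which gives enough compactness. The free energy inequality \eqref{EI} is proved after the limit, by showing that the fluid obeys an exact energy balance.

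\subsection{Organization of the paper}
Section \ref{s2} proves Theorem \ref{thm1}. Section \ref{s3} derives density bounds from the BD entropy. Section \ref{s4} proves part (a) of Theorem \ref{thm2}, and Section \ref{s5} proves parts (b) and (c).

\section{Conditional relaxation}\label{s2}

Until the last step of this section, the constants $C,c>0$ depend only on $M$, $\theta_\e$ and the fixed parameters. We use three standard facts: the $L^q$ boundedness of Riesz transforms on $\T^d$ for $1<q<\infty$; Pinsker's inequality; and the logarithmic Sobolev inequalities \cite{BGL}
\begin{equation}\label{LSI}
\sigma\int_{\R^d}g\log\frac g\mu\le\frac12\int_{\R^d}\frac{|\sigma\nabla g+vg|^2}{g},\qquad
\int n\log n\le C\int\frac{|\nabla n|^2}{n},
\end{equation}
for probability densities $g$ on $\R^d$ and $n$ on $\T^d$.

\subsection{Conservation laws and energy inequality}

Since $\theta_\e$ is even, $\bar m'=\int aF=-\bar v'$. Hence $v_\infty=\frac12(\bar v+\bar m)$ is constant. The Galilean change of variables $(x,v,u)\mapsto(x-tv_\infty,v-v_\infty,u-v_\infty)$ preserves \eqref{sys}, \eqref{mom}, $\cD$ and the left side of \eqref{decay}, and it changes $\cE$ by a constant. We may therefore assume
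\[
\bar v+\bar m=0 .
\]
Test the kinetic equation with $\sigma\log(f/\mu)$, or with $\frac12|v|^2$ if $\sigma=0$, and the momentum equation with $u$. This gives
\begin{equation}\label{bal}
H'+\Dd=-\int aU\cdot F,\qquad E'+\Dv=\int\rho u\cdot F_\e=\int aU\cdot F,
\end{equation}
where we used
\begin{equation}\label{pi}
\ddt\int\pi(\rho)=-\int\rho^\gamma\,\nabla\cdot u .
\end{equation}
Thus \eqref{EI} holds, and in particular $\int_s^\infty\cD\le\cE(s)$. Below we use \eqref{bal} only through \eqref{EI}.

\subsection{Partial coercivity of the dissipation}

Measure the fluctuations of the two densities by
\[
\cP=\int(\rho^\gamma-1)(\rho-1),\qquad \cS=\sigma\int\rho_f\log\rho_f\in[0,H],
\]
with $\cS=0$ if $\sigma=0$.

\begin{lemma}\label{coer}
We have
\begin{equation}\label{coer1}
\|u\|_{r^\star}^2+\|\rho u\|_2^2+\|U\|_\infty^2+\|F_\e\|_\infty^2+\iint\frac{|J|^2}f\le C\cD
\end{equation}
and
\begin{equation}\label{coer2}
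\cE\le C(\cD+\cP)+\cS .
\end{equation}
\end{lemma}

\begin{proof}
Let $D^0u=Du-\frac1d(\nabla\cdot u)\I$ and $\vartheta=\alpha-1+\frac1d\ge0$. Then
\begin{equation}\label{stress}
\bS=2\rho^\alpha\big(D^0u+\vartheta(\nabla\cdot u)\I\big),\qquad
\bS:\nabla u=2\rho^\alpha\big(|D^0u|^2+\vartheta|\nabla\cdot u|^2\big)\ge c\rho^{-\alpha}|\bS|^2 .
\end{equation}
For $d\ge2$, the identity $2\nabla\cdot D^0u=\Delta u+(1-\frac2d)\nabla\nabla\cdot u$ expresses $\nabla u$ through Riesz transforms of $D^0u$. By H\"older's inequality and \eqref{mom},
\[
\|\nabla u\|_r^2\le C\|D^0u\|_r^2\le C\Big(\int\rho^{-\frac{\alpha r}{2-r}}\Big)^{\frac{2-r}r}\int\rho^\alpha|D^0u|^2\le C\cD .
\]
For $d=1$ the same bound holds because $\Dv=2\alpha\int\rho^\alpha|\pa_xu|^2$. The Sobolev inequality gives $\|u-\int u\|_{r^\star}^2\le C\cD$.

By \eqref{exps}, $p\geq2$ and $r^\star\ge2$. Hence $|\bar m-\int u|\le\|\rho\|_2\|u-\int u\|_2$, and so $\|u-\bar m\|_{r^\star}^2\le C\cD$. Since $U-\bar m=(\rho(u-\bar m))_\e/a$, we also get $\|U-\bar m\|_\infty^2\le C\cD$. Next,
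\begin{equation}\label{force}
\|F_\e\|_\infty^2\le C\|F\|_1^2\le C\iint\frac{|J|^2}f\le C\Dd .
\end{equation}
It follows that
\[
2|\bar m|=|\bar v-\bar m|=\Big|\int F+\int\rho_f(U-\bar m)\Big|\le C\sqrt\cD .
\]
Together with $\|\rho u\|_2\le\|\rho\|_p\|u\|_{r^\star}$, this proves \eqref{coer1}.

The Gaussian inequality in \eqref{LSI}, applied at each $x$, gives
\[
H\le\cS+\frac12\iint\frac{|J+Uf|^2}f\le\cS+C\cD .
\]
For $\sigma=0$ the first inequality is an identity. Finally, $\int\rho|u|^2\le\|\rho u\|_2\|u\|_2\le C\cD$, and convexity gives $\pi(\rho)\le\pi'(\rho)(\rho-1)\le\frac\gamma{\gamma-1}(\rho^\gamma-1)(\rho-1)$.
\end{proof}

\subsection{A compensating functional}

\begin{lemma}\label{comp}
For almost every $s$, we have $\int_s^\infty\cP\le C(\cE+\cD+\cP)(s)$.
\end{lemma}

\begin{proof}
Since $|\rho^\gamma-1|\ge\max\{|\rho-1|,|\rho-1|^\gamma\}$,
\begin{equation}\label{P}
\|\rho-1\|_2^2+\|\rho-1\|_{\gamma+1}^{\gamma+1}\le2\cP .
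\end{equation}
Let $\Phi$ be the mean-zero solution of $-\Delta\Phi=\rho-1$, and put $\cX=\int\rho u\cdot\nabla\Phi$. By \eqref{coer1}, $|\cX|\le C\sqrt\cD\,\|\rho-1\|_2$. Therefore
\begin{equation}\label{X}
|\cX|\le C\sqrt\cD\qquad\text{and}\qquad|\cX|\le C(\cD+\cP).
\end{equation}
The continuity equation gives $\nabla\pa_t\Phi=\nabla\Delta^{-1}\nabla\cdot(\rho u)$, the orthogonal projection of $\rho u$ onto gradients. Testing the momentum equation with $\nabla\Phi$, we obtain
\begin{equation}\label{dX}
\cX'+\cP=\|\nabla\pa_t\Phi\|_2^2+\int\rho u\otimes u:\nabla^2\Phi+\int\rho F_\e\cdot\nabla\Phi-\int\bS:\nabla^2\Phi .
\end{equation}
By \eqref{exps} and \eqref{coer1}, the first three terms on the right are at most
\[
\|\rho u\|_2^2+\|\rho\|_p\|u\|_{r^\star}^2\|\nabla^2\Phi\|_p+\|\rho\|_2\|F_\e\|_\infty\|\nabla\Phi\|_2\le C\cD+C\sqrt{\cD\cP}.
\]
By \eqref{stress}, the last term is at most $C\sqrt\cD\,(\int\rho^\alpha|\nabla^2\Phi|^2)^{1/2}$. Since $0<\alpha\le\gamma-1$, we have $\rho^\alpha\le C(1+|\rho-1|^{\gamma-1})$. H\"older's inequality, the unweighted Riesz transform bounds and \eqref{P} now give
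\[
\int\rho^\alpha|\nabla^2\Phi|^2\le C\|\nabla^2\Phi\|_2^2+C\|\rho-1\|_{\gamma+1}^{\gamma-1}\|\nabla^2\Phi\|_{\gamma+1}^2\le C\cP .
\]
Hence $\cX'+\frac12\cP\le C\cD$. As $\cD$ is integrable, \eqref{X} shows that $\cX(t_j)\to0$ along some sequence $t_j\to\infty$. Integrate over $[s,t_j]$ and use \eqref{EI} and \eqref{X}.
\end{proof}

\subsection{Hypocoercivity}

\begin{lemma}\label{hypo}
For almost every $s$ and every $T\ge s$,
\begin{equation}\label{Sdecay}
\cS(T)\le Ce^{-c(T-s)}H(s)+C\int_s^Te^{-c(T-t)}\cD(t)\,dt .
\end{equation}
In particular, $\int_s^\infty\cS\le C\cE(s)$.
\end{lemma}

\begin{proof}
We may assume $\sigma>0$. Put $Z=(a-1)J-Uf$. The kinetic equation and \eqref{coer1} become
\begin{equation}\label{const}
\pa_tf+v\cdot\nabla_xf=\sigma\Delta_vf+\nabla_v\cdot(vf)+\nabla_v\cdot Z,\qquad\iint\frac{|Z|^2}f\le C\cD .
\end{equation}
Let $\ell(t)=1-e^{t-T}$, so that $\ell'+1-\ell=0$ and $\ell(T)=0$. Let $\omega$ be a smooth positive probability density on $\T^d$. For $y\in\T^d$ define
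\[
\varphi=\omega\big(y-x-\ell(t)v\big),\qquad n(t,y)=\iint\varphi f\,dx\,dv,\qquad z(t,y)=\iint\varphi Z\,dx\,dv .
\]
The choice of $\ell$ gives
\[
(\pa_t+v\cdot\nabla_x-v\cdot\nabla_v)\varphi=-(\ell'+1-\ell)\,v\cdot\nabla_y\varphi=0,\qquad\nabla_v\varphi=-\ell\nabla_y\varphi .
\]
Testing \eqref{const} with $\varphi$, we find
\[
\pa_tn=\sigma\ell^2\Delta n+\ell\,\nabla\cdot z .
\]
The probability density $n$ is smooth in $y$, bounded below, and absolutely continuous in $t$. By Cauchy--Schwarz, $|z|^2\le n\iint\varphi|Z|^2/f$, so $\int|z|^2/n\le C\cD$. Young's inequality and \eqref{LSI} yield
\[
\ddt\int n\log n=-\sigma\ell^2\int\frac{|\nabla n|^2}n-\ell\int\frac{z\cdot\nabla n}n
\le-\frac{\sigma\ell^2}2\int\frac{|\nabla n|^2}n+\frac1{2\sigma}\int\frac{|z|^2}n
\le-c\ell^2\int n\log n+C\cD .
\]
Note that $\int_t^T\ell^2\ge T-t-2$.

It remains to look at the two endpoints. For each $y$, $n(s,y)$ is the average of $f(s)/\mu$ against the probability measure $\varphi\mu\,dx\,dv$. Jensen's inequality and integration in $y$ give $\sigma\int n(s)\log n(s)\le H(s)$. At the other end, $n(T)=\omega*\rho_f(T)$. Gr\"onwall's inequality therefore proves \eqref{Sdecay} with $\omega*\rho_f$ in place of $\rho_f$, with constants independent of $\omega$. Let $\omega$ tend to the Dirac mass and use lower semicontinuity of the entropy. The last assertion follows by integrating in $T$ and using \eqref{EI}.
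\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm1}}

We finish with the usual integral inequality of stabilization theory (compare \cite{Kom}). Let $\Lambda=\cD+\cP+\cS$ and $G(s)=\int_s^\infty\Lambda$. By \eqref{coer2}, $\cE\le C\Lambda$. By \eqref{EI} and Lemmas \ref{comp} and \ref{hypo}, there is $\lambda>0$ such that, for almost every $s$,
\[
\lambda G(s)\le\Lambda(s).
\]
Since $\Lambda$ is finite almost everywhere, $G(s)$ is finite for $s>0$, and $G'\le-\lambda G$. Using \eqref{EI} once more, and allowing $C$ to depend on the solution, we get for $t\ge2$
\[
\cE(t)\le\int_{t-1}^t\cE\le CG(t-1)\le Ce^{-\lambda t}.
\]
For $t\le2$ we use that $\cE$ is bounded.

The left side of \eqref{decay} is at most $C(\cE+\sqrt\cE)$. Indeed,
\[
\int\rho|u-\bar m|^2+\frac14|\bar v-\bar m|^2=\int\rho|u|^2,\qquad \pi(\rho)\ge\rho\log\rho-\rho+1,
\]
and Pinsker's inequality bounds $\|\rho-1\|_1^2$ by $2\int\pi(\rho)$. If $\sigma=0$, then $\mathcal K\le2H$. If $\sigma>0$, then $\sigma\iint f\log(f/\mu_{\bar v})=H-\frac12|\bar v|^2$, and Pinsker's inequality gives $\mathcal K\le C\sqrt H$. Thus \eqref{decay} holds with rate $\lambda/2$. \qed

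\section{Density bounds in low dimensions}\label{s3}

From now on we assume \eqref{cases}. For a cube $Q$ of side at most one, let $\rho_Q=\exp\fint_Q\log\rho$.

\begin{lemma}\label{dens}
Let $\int\rho=1$ and $\|\nabla\z(\rho)\|_2\le K$. With constants depending only on $K$, $\alpha$ and $k$, we have $\|\log\rho\|_{H^1}\le C$ and
\begin{equation}\label{RH}
\rho_Q^k\le\fint_Q\rho^k\le C_k\rho_Q^k\qquad\text{for all }k\in\R\text{ and all }Q.
\end{equation}
Consequently $\int\rho^k$, $[\rho^\alpha]_{\mathcal A_2}$ and $\|\rho\|_{W^{1,3/2}}$ are bounded, and so are $\|\rho^{\pm1}\|_\infty$ if $d=1$. Moreover, every $u\in W^{1,3/2}$ satisfies
\begin{equation}\label{korn}
\int\rho^\alpha|\nabla u|^2\le C\Dv .
\end{equation}
\end{lemma}

\begin{proof}
We first bound $\|\nabla\log\rho\|_2$. This is the hypothesis if $\alpha=\frac12$. If $\alpha<\frac12$, then $d=1$ and $\rho^{\alpha-1/2}$ is continuous. On any interval where it does not vanish,
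\[
\int|\pa_x\rho^\alpha|=\frac12\int\sqrt\rho\,|\pa_x\z(\rho)|\le\frac K2 .
\]
Starting from a point where $\rho\le1$, we conclude that $\rho^\alpha\le1+K/2$ everywhere. Hence $2\alpha|\pa_x\log\rho|=\rho^{1/2-\alpha}|\pa_x\z(\rho)|\le C|\pa_x\z(\rho)|$.

Trudinger's inequality \cite{Tru} states that, for $d\le2$ and cubes of side at most one,
\[
\fint_Q\exp\Big(c\,\big|g-\textstyle\fint_Qg\big|^2\big/\|\nabla g\|_{L^2(Q)}^2\Big)\le C .
\]
With $g=\log\rho$ it gives the upper bound in \eqref{RH}. The lower bound is Jensen's inequality. Taking $Q=\T^d$ and $k=1$ bounds $\int\log\rho$. The other bounds on $\rho$ follow from \eqref{RH}, H\"older's inequality and Sobolev embedding.

For $d=1$, \eqref{korn} is immediate. For $d=2$ we have $\nabla u=2\nabla\Delta^{-1}\nabla\cdot D^0u$. Calder\'on--Zygmund operators are bounded on $L^2(\varpi\,dx)$ with norm controlled by $[\varpi]_{\mathcal A_2}$ (see \cite{CF}, and \cite{AV} for a setting that includes the torus). Apply this with $\varpi=\rho^\alpha$ and use \eqref{stress}.
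\end{proof}

\section{Construction of finite-energy BD entropy weak solutions}\label{s4}

\subsection{The linear kinetic equation}

We first record the standard linear theory in the form that we need.

\begin{lemma}\label{lin}
Let $a>0$ and $U$ belong to $C([0,T];C^\infty(\T^d))$, and let $f_0\in\mathcal Y$. The first equation of \eqref{sys} has a unique weak solution in the class of bounded curves of finite measures. It takes values in $\mathcal Y$, and for all $s\le t$,
\begin{equation}\label{kin}
H(t)+\int_s^t\Dd\le H(s)-\int_s^t\!\int aU\cdot F .
\end{equation}
If $(a_n,U_n)\to(a,U)$ uniformly, the solutions and their first velocity moments converge narrowly, uniformly in $t$. The quantities $H(t)$ and $\int_s^t\Dd$ are lower semicontinuous under this convergence.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be $C_c^\infty$ if $\sigma=0$ and the Schwartz class if $\sigma>0$. The equation and its backward adjoint propagate $\mathcal V$. For $\sigma=0$ this follows from the method of characteristics. For $\sigma>0$ it follows from energy estimates for $\sum_{|k|+|l|\le m}\|(1+|v|^2)^{(L-|k|-|l|)/2}\pa_x^k\pa_v^lf\|_2^2$, with $m$ and $L$ arbitrary. Here the terms in which an $x$-derivative falls on a coefficient are $v$-divergences, and the diffusion absorbs them after one integration by parts. Testing with solutions of the adjoint equation proves uniqueness.

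A probability density in $\mathcal V$ remains a probability density. It satisfies $\ddt\iint|v|^2f\le C\iint(1+|v|^2)f$, and \eqref{kin} holds with equality by the computation in \eqref{bal}. (Where $f$ vanishes, test with $\sigma\log(f/\mu+\delta)$ and let $\delta\downarrow0$.)

Consider any sequence of probability solutions with bounded second moments and uniformly convergent coefficients. It is tight, and it is equicontinuous in time against $C_c^\infty$. A subsequence therefore converges narrowly, uniformly in time and together with its first moments, to a solution. The functional $H$ is lower semicontinuous. So is
\[
\int_s^t\Dd=\sup_{\xi\in C_c^\infty}\int_s^t\!\iint a\big(2(v-U)\cdot\xi-2\sigma\nabla_v\cdot\xi-|\xi|^2\big)f .
\]
Approximating $f_0$ by densities in $\mathcal V$ with convergent $H$, we obtain existence and \eqref{kin} for $s=0$. Uniqueness lets us restart at any time $s$, and it gives convergence of the whole sequence in the stability statement.
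\end{proof}

\subsection{Approximation scheme and BD entropy estimate}

Let $X_N$ be the space of vector-valued trigonometric polynomials of degree at most $N$, and let $P_N$ be the $L^2$ projection onto it. Put $b=\nabla\phi(\rho)$, so that $\rho b=2\nabla\rho^\alpha$. By \eqref{force} and Young's inequality, there is $C_*=C_*(\alpha,\theta_\e)$ with
\begin{equation}\label{rem}
\Big|\int\rho b\cdot F_\e\Big|\le\frac12\Db+C_*\Dd .
\end{equation}
Fix $\eta=1/(2C_*)$ and $\kappa=\eta/(1+\eta)$. We keep the first two equations of \eqref{sys} and replace the third by
\begin{equation}\label{gal}
w:=u+\kappa b\in X_N,\qquad P_N\cR=0,\qquad
\cR:=\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u-\bS)+\nabla\rho^\gamma-\rho F_\e .
\end{equation}

\begin{proposition}\label{approx}
Let $f(0)\in\mathcal Y$ and $w(0)\in X_N$, and let $\rho(0)$ be smooth, positive and of mass one. Then this system has a global solution with $\rho>0$ and $\rho,u\in C^1([0,\infty);C^\infty)$. It satisfies \eqref{BD} for every $t$.
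\end{proposition}

\begin{proof}
\emph{Local existence.} In terms of $w$, the continuity equation reads
\[
\pa_t\rho+\nabla\cdot(\rho w)=2\kappa\Delta\rho^\alpha .
\]
Let $w\in C([0,T];X_N)$ be given. The maximum principle bounds $|\log\rho|$ by $\|\log\rho(0)\|_\infty+T\|\nabla\cdot w\|_\infty$, so the equation is uniformly parabolic. By standard quasilinear theory \cite{LSU}, it has a unique solution in $C^1([0,T];C^\infty)$. The norms of this solution are bounded in terms of $\rho(0)$, $N$, $T$ and $\sup|w|$, and it depends continuously on $w$.

This determines $u=w-\kappa b$, $a$ and $U$, and then $f$ and $F_\e$ by Lemma \ref{lin}. Define $\tilde w(t)\in X_N$ by
\[
P_N(\rho\tilde w-2\kappa\nabla\rho^\alpha)(t)=P_N(\rho u)(0)+\int_0^tP_N\big[\nabla\cdot(\bS-\rho u\otimes u)-\nabla\rho^\gamma+\rho F_\e\big].
\]
This is possible because $\psi\mapsto P_N(\rho\psi)$ is positive definite on $X_N$. Restrict $w$ to the convex set of curves that start at $w(0)$ and stay within distance one of it. On this set the map $w\mapsto\tilde w$ is continuous, $\tilde w(0)=w(0)$, and $\tilde w$ is Lipschitz in time with a uniform constant. For small $T$, Schauder's theorem gives a fixed point, which solves \eqref{gal}.

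\emph{The estimate.} Apply $2\nabla$ to $\pa_t\rho^\alpha+\nabla\cdot(\rho^\alpha u)+(\alpha-1)\rho^\alpha\nabla\cdot u=0$. The result is
\[
\rho(\pa_t+u\cdot\nabla)b=-\nabla\cdot(\bS-2\rho^\alpha Au),
\]
and hence
\[
\rho(\pa_t+u\cdot\nabla)(u+b)+\nabla\rho^\gamma=\nabla\cdot(2\rho^\alpha Au)+\rho F_\e+\cR .
\]
Multiply the definition of $\cR$ by $u$, and the last equation by $u+b$. Since $Ab=0$,
\[
E'+\Dv=\int(\rho F_\e+\cR)\cdot u,\qquad E_{\rm BD}'+\Db+\Dr=\int(\rho F_\e+\cR)\cdot(u+b).
\]
Integrate in time, and add the first identity, $\eta$ times the second, and $1+\eta$ times \eqref{kin}. The residual drops out because $u+\eta(u+b)=(1+\eta)w\in X_N$. We obtain
\[
\cE_\eta(t)+\int_0^t\big(\Dv+(1+\eta)\Dd+\eta\Db+\eta\Dr\big)\le\cE_\eta(0)+\eta\int_0^t\!\int\rho b\cdot F_\e .
\]
Now \eqref{rem} gives \eqref{BD}.

\emph{Continuation.} By \eqref{BD}, the quantities $H$, $\|\sqrt\rho\,u\|_2$ and $\|\nabla\z(\rho)\|_2$ are bounded. Lemma \ref{dens} then bounds $\|w\|_1\le\|\rho^{-1/2}\|_2\|\sqrt\rho\,w\|_2$. So $w$ is bounded in $X_N$, the parabolic bounds persist on finite time intervals, and the local construction can be repeated indefinitely.
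\end{proof}

\subsection{Passage to the limit}

By Lemma \ref{dens}, $\log\rho_0\in H^1$. Let $\rho_{0,n}$ be the exponential of a mollification of $\log\rho_0$, normalized to have mass one. Then $\log\rho_{0,n}\to\log\rho_0$ in $H^1$, and also uniformly if $d=1$. Hence $\rho_{0,n}\to\rho_0$ in every $L^q$ with $q<\infty$, and $\nabla\z(\rho_{0,n})\to\nabla\z(\rho_0)$ in $L^2$. Choose $N_n\to\infty$ and $w_{0,n}\in X_{N_n}$ such that
\[
\sqrt{\rho_{0,n}}\,w_{0,n}\to\sqrt{\rho_0}\,u_0+\kappa\nabla\z(\rho_0)\quad\text{in }L^2 .
\]
Let $(f_n,\rho_n,u_n)$ be given by Proposition \ref{approx} with data $(f_0,\rho_{0,n},w_{0,n})$. The initial values of $\cE_\eta$ converge to that of $(f_0,\rho_0,u_0)$.

Put $m_n=\rho_nu_n$. By \eqref{BD}, Lemma \ref{dens} and H\"older's inequality, the following are bounded on each interval $(0,T)$:
\[
\rho_n\in L^\infty W^{1,3/2},\quad \rho_n^k\in L^\infty L^1\ (k\in\R),\quad m_n\in L^\infty L^{3/2},\quad \rho_n^{\alpha/2}\nabla u_n\in L^2L^2,\quad u_n\in L^2W^{1,3/2}.
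\]
The continuity equation bounds $\pa_t\rho_n$ in $L^\infty W^{-1,3/2}$. For each trigonometric polynomial $\psi$, \eqref{gal} bounds $\ddt\int m_n\cdot\psi$ in $L^2(0,T)$ once $n$ is large. Since $d\le2$, the embedding $L^{3/2}\subset W^{-1,3}=(W^{1,3/2})'$ is compact. By the Arzel\`a--Ascoli theorem and the moment bounds, along a subsequence and for every $T$,
\begin{gather*}
\rho_n^k\to\rho^k\ \text{in }C([0,T];L^q)\quad(k\in\R,\ q<\infty),\\
m_n\to m\ \text{in }C([0,T];W^{-1,3}),\qquad u_n\rightharpoonup u\ \text{in }L^2W^{1,3/2}.
\end{gather*}
The products $\rho_nu_n$, $m_n\otimes u_n$ and $\rho_n^\alpha\nabla u_n$ each pair a strongly convergent factor with a weakly convergent one in dual spaces. Hence $m=\rho u$, and the convective and viscous terms converge. The coefficients $a_n$ and $U_n$ converge uniformly with all their $x$-derivatives. Lemma \ref{lin} then gives $f_n\to f$, and $(F_n)_\e\to F_\e$ uniformly. This proves (ii) of Definition \ref{def}, first for test functions that are trigonometric polynomials in $x$ and then by density. The identity \eqref{pi}, integrated in time, also passes to the limit.

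Set $u(t)=m(t)/\rho(t)$ for every $t$. At each time, $\sqrt{\rho_n}\,u_n$ and $\nabla\z(\rho_n)$ converge weakly in $L^2$ to $\sqrt\rho\,u$ and $\nabla\z(\rho)$. Likewise, $\rho_n^{\alpha/2}\nabla u_n$ and $\nabla\rho_n^\alpha$ converge weakly in $L^2_{t,x}$ to $\rho^{\alpha/2}\nabla u$ and $\nabla\rho^\alpha$. Lower semicontinuity gives (i), and it gives \eqref{BD} for every $t$.

\subsection{The free energy inequality}

The approximate solutions need not satisfy \eqref{EI}, because $u_n\notin X_{N_n}$. We prove it directly for the limit.

\begin{lemma}\label{equality}
Let $\Sigma=\bS-\rho^\gamma\I$. For all $0\le s\le t$,
\[
\frac12\int\rho|u|^2\,\Big|_s^t=\int_s^t\!\int\big(\rho u\cdot F_\e-\Sigma:\nabla u\big).
\]
\end{lemma}

\begin{proof}
Let $\av\cdot$ denote convolution in $x$ with a standard mollifier supported in the cube of side $\delta<1$ centred at the origin. Put
\[
\tilde u=\frac{\av{\rho u}}{\av\rho},\qquad R=\av{\rho u\otimes u}-\av\rho\,\tilde u\otimes\tilde u .
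\]
The mollified equations are smooth in $x$ and absolutely continuous in $t$, and $\pa_t\av\rho+\nabla\cdot(\av\rho\tilde u)=0$. Multiplying the mollified momentum equation by $\tilde u$ gives
\begin{equation}\label{moll}
\frac12\int\av\rho|\tilde u|^2\,\Big|_s^t=\int_s^t\!\int\Big(\av{\rho F_\e}\cdot\tilde u-\av\Sigma:\nabla\tilde u+R:\nabla\tilde u\Big).
\end{equation}

\emph{Pointwise bounds.} Fix a time and a point $x$, and let $Q$ be the cube of side $\delta$ centred at $x$. Put
\[
u_Q=\fint_Qu,\qquad g=\fint_Q\rho^\alpha|\nabla u|^2,\qquad e_\delta=\sup_x\int_Q\rho|u|^2 .
\]
By \eqref{RH} and $\av{\rho^k}\av{\rho^{-k}}\ge1$, the average $\av{\rho^k}(x)$ is comparable to $\rho_Q^k$ for each $k$. The H\"older and Sobolev--Poincar\'e inequalities and \eqref{RH} give
\begin{equation}\label{poinc}
\fint_Q\rho|u-u_Q|^2\le C\rho_Q\Big(\fint_Q|u-u_Q|^6\Big)^{1/3}\le C\delta^2\rho_Q\Big(\fint_Q|\nabla u|^{3/2}\Big)^{4/3}\le C\delta^2\rho_Q^{1-\alpha}g .
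\end{equation}
For a constant vector $c$ we have $\tilde u-c=\av{\rho(u-c)}/\av\rho$. Differentiate this at $x$ and take $c=u_Q$. By \eqref{poinc},
\begin{equation}\label{grad}
|\nabla\tilde u|\le\frac C{\delta\rho_Q}\fint_Q\rho|u-u_Q|\le C\rho_Q^{-\alpha/2}g^{1/2}.
\end{equation}
The matrix $R$ is positive semidefinite with trace $\min_c\av{\rho|u-c|^2}$. Taking the geometric mean of the choices $c=0$ and $c=u_Q$, we get $|R|\le C(\delta^{-d}e_\delta)^{1/2}(\delta^2\rho_Q^{1-\alpha}g)^{1/2}$. Therefore
\[
|R:\nabla\tilde u|\le C\delta^{1-d/2}\rho_Q^{1/2-\alpha}e_\delta^{1/2}g\le Ce_\delta^{1/2}g .
\]
The last step holds because $\alpha=\frac12$ if $d=2$, while $\rho$ is bounded if $d=1$.

\emph{The limit $\delta\to0$.} The function $e_\delta$ is bounded and tends to zero at each time. Also $\int g\,dx=\int\rho^\alpha|\nabla u|^2$, which is integrable in time. By dominated convergence, the term with $R$ in \eqref{moll} tends to zero.

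The moment bounds give $\av{\rho^k}\to\rho^k$ in every $L^q_{t,x}$ with $q<\infty$, and $\tilde u\to u$ in $L^{3/2}_{t,x}$. This handles the force term. By \eqref{grad}, $\av{\rho^\alpha}^{1/2}\nabla\tilde u$ is bounded in $L^2_{t,x}$. So $\nabla\tilde u\rightharpoonup\nabla u$ in $L^{3/2}_{t,x}$, and
\[
\av{\rho^\alpha}^{1/2}\nabla\tilde u\rightharpoonup\rho^{\alpha/2}\nabla u\quad\text{in }L^2_{t,x}.
\]
On the other hand, $\av\Sigma\av{\rho^\alpha}^{-1/2}\to\Sigma\rho^{-\alpha/2}$ almost everywhere. Its square is at most $\av{|\Sigma|^2\rho^{-\alpha}}$, which converges in $L^1_{t,x}$. The convergence is therefore strong in $L^2_{t,x}$, and the stress term converges. In the same way, $\av\rho|\tilde u|^2\le\av{\rho|u|^2}$ gives convergence of the left side of \eqref{moll}.
\end{proof}

Adding Lemma \ref{equality}, the integrated form of \eqref{pi}, and \eqref{kin}, we obtain \eqref{EI} for all $s\le t$. This proves Theorem \ref{thm2}(a). \qed

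\section{Relaxation of entropy weak solutions and smoothing}\label{s5}

Let $(f,\rho,u)$ be any solution in the sense of Definition \ref{def}.

\subsection{Exponential relaxation}

By \eqref{BD} and \eqref{EI}, $\cE$ and $\|\nabla\z(\rho)\|_2$ are bounded uniformly in time. Lemma \ref{dens} gives the asserted density bounds. In particular, \eqref{exps} and \eqref{mom} hold with $r=\frac32$, $p=3$ and $\beta=3\alpha$.

Apart from \eqref{EI}, Section \ref{s2} used the equations in three places. Each is valid for weak solutions.
\begin{itemize}
\item Conservation of mass and momentum follows by testing with $1$ and $v$. A cutoff in $v$ is removed using the second moment of $f$.
\item The test function $\varphi$ in Lemma \ref{hypo} is smooth, with derivatives of at most linear growth in $v$. It is admissible for the same reason.
\item The identity \eqref{dX} holds in time-integrated form. To see this, test the momentum equation with $\nabla\av\Phi$, which is smooth in $x$ and Lipschitz in $t$, and let $\delta\to0$. All terms converge, because $\nabla^2\Phi\in L^\infty_tL^q_x$ for every $q<\infty$, $\rho u\in L^2_{t,x}$, and $\rho u\otimes u$, $\bS$ and $\rho^\gamma$ lie in $L^1_tL^{3/2}_x$.
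\end{itemize}
The proof of Theorem \ref{thm1} therefore applies and gives \eqref{decay}. This proves Theorem \ref{thm2}(b). \qed

\subsection{Smoothing in the diffusive case}

We quote the following linear theorem of Shvydkoy \cite{Shv}, in the form recorded in \cite[Proposition 5.1]{CS}. Let $\mathrm A(t,x,v)$ be a uniformly elliptic matrix and $\mathrm b(t,x,v)$ a vector field. Suppose that all $(x,v)$-derivatives of $\mathrm A$ and of $\nabla_v\mathrm b$ are bounded, as are all $(1+|v|)^{-1}\pa_x^k\mathrm b$. Let $g\in L^\infty_t(L^1\cap L^2)$ be a weakly continuous solution of
\[
\pa_tg+v\cdot\nabla_xg=\nabla_v\cdot(\mathrm A\nabla_vg+\mathrm bg),\qquad g(0)\in L^2_q .
\]
Then, for each $m$, the quantity $\|g(t)\|_{H^m_q}+\|\pa_tg(t)\|_{H^{m-1}_{q-3}}$ is bounded on $[t_0,T]$ whenever $0<t_0<T$.

The fluid equations show that $a,U\in C([0,T];C^\infty)$. So $\mathrm A=\sigma a\I$ and $\mathrm b=a(v-U)$ satisfy these hypotheses. By the weighted energy estimate in Lemma \ref{lin}, the solution map on Schwartz data extends to a bounded linear map from $L^2_q$ to $C([0,T];L^2_q)$. Note that $L^2_q\subset L^1$ since $q>d$. By uniqueness, this map sends $f_0$ to $f$.

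The quoted theorem and the closed graph theorem show that $g(0)\mapsto(g,\pa_tg)$ is bounded from $L^2_q$ to $L^\infty(t_0,T;H^m_q\times H^{m-1}_{q-3})$. Schwartz data are dense in $L^2_q$, and their images are continuous in time. This proves Theorem \ref{thm2}(c). \qed

\end{document}
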